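\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\title{A short proof and a correction of a theorem of Cieliebak and Volkov on stationary Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A theorem of Cieliebak and Volkov states that a nowhere vanishing
stationary Euler flow on a closed 3-manifold with real analytic
Bernoulli function is, for some other metric, a stationary Euler flow
with constant Bernoulli function. We give a short proof which covers
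all such flows except for one family on torus bundles with hyperbolic
monodromy. We show that the conclusion fails for every flow in this
family and write down an explicit member. So the theorem is false as
originally stated, and we prove it in every case in which it is true.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a closed, connected, oriented $3$-manifold with a Riemannian
metric $g$ and a volume form $\mu$, which may be unrelated to $g$.
The velocity field $X$ and the pressure $p$ of an ideal fluid in steady
motion on $M$ obey the {\em stationary Euler equations}
\begin{equation}\label{eq1}
   \nabla_XX=-\nabla p,
\end{equation}
\begin{equation}\label{eq2}
   L_X\mu=0.
\end{equation}
All these data are assumed smooth. With $\lambda:=i_Xg$ and the
{\em Bernoulli function} $h:=p+|X|^2/2$, equation~\eqref{eq1} takes
the form
\begin{equation}\label{eq3}
   i_Xd\lambda=-dh.
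\end{equation}
In particular $Xh=0$. By a theorem of Arnold, the regular level sets of
$h$ consist of tori with linear flow.

Cieliebak and Volkov~\cite[Theorem 1.1]{CV17} state that if $X$ has no
zeroes and $h$ is real analytic, then $h$ can be made constant by a
change of metric. The purpose of this note is to give a simpler proof.
It turns out that one family of flows has to be excluded. Let us call
$X$ {\em exceptional} if
\begin{itemize}
\item the connected components of the level sets of $h$ are the fibres
  of a torus bundle $M\to S^1$,
\item the monodromy has an eigenvector $\xi\in H_1(T^2;\R)$ with a
  positive eigenvalue $\kappa\neq1$, and
\item on every torus in a regular level set, the linear flow of $X$
  points in the direction $\xi$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $X$ be a nowhere vanishing solution of~\eqref{eq1},~\eqref{eq2}
whose Bernoulli function is real analytic for some real analytic
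structure on $M$. Then there is a metric $\wh g$ for which $X$
solves~\eqref{eq1} with constant Bernoulli function if and only if $X$
is not exceptional.
\end{thm}

On a disconnected manifold one applies this to each component. We make
three comments on the theorem and its relation to earlier work.
\medskip

(1) The exception does occur, so \cite[Theorem 1.1]{CV17} is false as
stated.

\begin{prop}\label{prop:counterex}
There is an exceptional nowhere vanishing solution
of~\eqref{eq1},~\eqref{eq2} for which $X$, $p$ and $g$ are real
analytic and $\mu$ is the Riemannian volume form.
\end{prop}

The underlying foliation is Carri\`ere's non-isometric Riemannian
flow~\cite{Ca84}, which is well known not to be geodesible. What seems
to have gone unnoticed is that a suitable parametrization of it solves
the Euler equations. The oversight in~\cite{CV17} is at the end of the
proof of Proposition~3.2, which treats a closed chain of regions with
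irrational flow. The numbers that are matched there depend on the
choice of a vector in the direction of the flow, and after one turn
around the chain this vector may come back multiplied by $\kappa\neq1$.
\medskip

(2) As in~\cite{CV17}, a $1$-form $\nu$ is called {\em stabilizing} if
$$
   i_Xd\nu=0,\qquad \nu(X)>0.
$$
Every $1$-form with $\nu(X)>0$ equals $i_X\wh g$ for some metric
$\wh g$: make $X$ orthogonal to $\ker\nu$ and give it length
$\sqrt{\nu(X)}$. So by~\eqref{eq3}, a metric as in
Theorem~\ref{thm:main} exists precisely when a stabilizing $1$-form
does. The pair $(i_X\mu,\nu)$ is then a stable Hamiltonian structure
with Reeb vector field $X/\nu(X)$. This gives

\begin{cor}\label{cor:SHS}
If $M$ is not a torus bundle with hyperbolic monodromy, then every $X$
as in Theorem~\ref{thm:main} is a positive rescaling of the Reeb vector
field of a stable Hamiltonian structure.
\end{cor}

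In particular, the existence of periodic orbits deduced
in~\cite[Corollary 1.3]{CV17} from the theorem of Hutchings and
Taubes~\cite{HT09} is unaffected, since torus bundles are excluded
there. Other approaches to periodic orbits are due to Etnyre and
Ghrist~\cite{EG00}, Rechtman~\cite{Re10} and Torres de
Lizaur~\cite{To19}. They do not construct a stabilizing form for $X$,
and we know of no earlier construction besides the one in~\cite{CV17}.
\medskip

(3) We keep the outline of~\cite{CV17}: construct closed $1$-forms near
the singular level sets, normalize them by their periods, and extend
them over the regular level sets. The savings come from two arguments.

First, in~\cite{CV17} the singular level sets are decomposed into
orbits, tori, Klein bottles, cylinders and M\"obius strips, the flow on
each piece is classified, and the closed form is built case by case.
But $\lambda$ itself is closed along each level set, a fact used
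in~\cite[Lemma 2.3]{CV17} to exclude Reeb components. We obtain the
closed form in all cases at once by smoothing the local primitives of
$\lambda$ (Lemma~\ref{lem:closed}).

Second, by Tischler's argument~\cite{Ti70} this form yields a cross
section, which meets the singular level set in a finite graph. The
required normalization is then given by the order of an automorphism of
this graph (Proposition~\ref{prop:nu}). This replaces the covering
numbers, currents, ergodic theorem and limits of invariant measures
in~\cite{CV17}. For Morse--Bott integrals, such surfaces with graphs
are the ``atoms'' of Bolsinov and Fomenko~\cite{BF04}, and the cyclic
order that we use at each vertex appears in~\cite[Lemma 2.4]{CV17}.
\medskip

These two arguments occupy Section~\ref{sec:sing}. In
Section~\ref{sec:reg} we prove directly the extension lemma for
which~\cite{CV17} relies on~\cite{CV15}, and deduce
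Theorem~\ref{thm:main}. Section~\ref{sec:counterex} contains the proof
of Proposition~\ref{prop:counterex} and can be read on its own.

\section{Construction of closed forms near the singular level sets}
\label{sec:sing}

Let $X$ be as in Theorem~\ref{thm:main}. If $h$ is constant, then $X$
is not exceptional and $\lambda$ is stabilizing, so we assume that $h$
is nonconstant. Denote by $N$ the union of its singular level sets. We
use three classical results.

\begin{itemize}
\item[(A)] A real analytic function on a closed manifold has finitely
  many critical values~\cite{SS72}.
\item[(B)] (Arnold~\cite{Arn66}, \cite[Section II.1]{AK98}.) The set
  $M\setminus N$ has finitely many components, called {\em integrable
  regions}. Each of them has coordinates $(r,x)\in(a,b)\times T^2$,
  with $T^2=\R^2/\Z^2$, in which $h=r$ and $X=X(r)\in\R^2$ is constant
  on each torus.
\item[(C)] (Weierstrass and Puiseux, see~\cite[Section 8]{BK86}.) Let
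  $f(x_1,x_2)$ be a convergent power series with $f(0,0)=0$ and
  $f(0,x_2)\not\equiv0$. Then for some $q\in\N$,
  $$
     f(s^q,x_2)=u(s,x_2)\prod_i\bigl(x_2-\eta_i(s)\bigr)^{k_i},
  $$
  where $u$ and the $\eta_i$ are convergent complex power series,
  $u(0,0)\neq0$, and the $\eta_i$ are distinct and vanish at $0$.
\end{itemize}

We call an integrable region {\em rigid} if the direction of $X(r)$ is
independent of $r$. A rigid region is {\em rational} or {\em
irrational} according to this direction. These two words will only be
applied to rigid regions.

For the rest of this section we fix a connected component $S$ of $N$,
and add a constant to $h$ so that $h|_S=0$. A point of $S$ is {\em
ordinary} if near it $h=\pm y^k$ for some $k\geq1$ and some smooth
function $y$ with $dy\neq0$. The set of ordinary points is invariant
under the flow, and the vanishing order $k$ is locally constant on it.
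By a {\em star} in $\R^2$ we mean the origin together with finitely many
(possibly no) embedded arcs which start there and are otherwise
disjoint, each with a smooth parametrization by $[0,1)$ that is an
immersion on $(0,1)$.

\begin{lemma}\label{lem:box}
Each point of $S$ is the centre of an open flow box $B=D\times I$, with
$X=\p_t$ for $t\in I$, such that $h^{-1}(0)\cap B=S\cap B=Z\times I$
for a star $Z\subset D$. All points of $S\cap B$ off the axis
$\{0\}\times I$ are ordinary.
\end{lemma}

\begin{proof}
Take a real analytic disk $D$ through the point, transverse to $X$. The
function $f=h|_D$ does not vanish identically, since otherwise $h$
would vanish on a flow box and hence on $M$. After a linear change of
coordinates, (C) applies to $f(\pm x_1,x_2)$. For small $s>0$ the
numbers $\eta_i(s)$ are distinct, and each of them is either always
real or never real. So after shrinking $D$, the zero set of $f$ is the
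star formed by the arcs $s\mapsto(\pm s^q,\eta_i(s))$ with $\eta_i$
real. Near a point $\neq0$ of such an arc, $f$ is the product of
$\bigl(x_2-\eta_i(|x_1|^{1/q})\bigr)^{k_i}$ and a nonvanishing smooth
function. Absorbing a $k_i$-th root of the absolute value of the latter,
we get $f=\pm y^{k_i}$.
\end{proof}

\begin{lemma}\label{lem:closed}
On some neighbourhood of $S$ there is a closed $1$-form $\nu$ with
$\nu(X)>0$.
\end{lemma}

\begin{proof}
Cover $S$ by finitely many boxes $B_j=D_j\times I_j$ as in
Lemma~\ref{lem:box}. For $(w,t)\in S\cap B_j$, let $f_j(w,t)$ be the
integral of $\lambda$ from the centre to $(w,0)$ along the star $Z_j$,
and on to $(w,t)$ along the flow line. Thus
$$
   f_j(w,t)=v_j(w)+u_j(w,t),
$$
where $v_j$ is continuous on $Z_j$, and $u_j$ is smooth on all of $B_j$
with $Xu_j=\lambda(X)$. By~\eqref{eq3}, $d\lambda$ vanishes on every
surface in $S$ tangent to $X$. Hence $f_j$ is a primitive of
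$\lambda|_S$ off the axis. So on $S\cap B_i\cap B_j$ the difference
$f_i-f_j$ is continuous, constant along flow lines, and locally
constant off the two axes. A continuous function on a star or an arc
which is locally constant outside a finite set is constant. Therefore
$f_i-f_j$ is locally constant everywhere.

Pick smooth functions $\chi_j\geq0$ with compact supports
$K_j\subset B_j$ and $\sum\chi_j=1$ near $S$. Approximate $v_j$ by a
polynomial $\wt v_j$, uniformly on a large compact subset of $Z_j$, so
that the smooth functions $\wt f_j:=\wt v_j+u_j$ on $B_j$ satisfy
\begin{equation}\label{eq:approx}
   \sum_j|X\chi_j|\,|\wt f_j-f_j|<\lambda(X)\quad\text{on }S.
\end{equation}
Note that $X\wt f_j=\lambda(X)$ still holds exactly.

Now we glue by the usual \v Cech--de Rham formula. Extend $f_i-f_j$
from the compact set $S\cap K_i\cap K_j$ to a locally constant function
$c_{ij}$ on an open neighbourhood of this set in $M$. If $W$ is a small
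enough open neighbourhood of $S$, then $\sum\chi_j=1$ on $W$, the domain
of $c_{ij}$ contains $W\cap K_i\cap K_j$, and $c_{ij}-c_{kj}=c_{ik}$ on
$W\cap K_i\cap K_j\cap K_k$. The smooth functions
$$
   \Theta_i:=\sum_j\chi_j\,(\wt f_j+c_{ij})
   \qquad\text{on }W\cap\{\chi_i>0\}
$$
satisfy $\Theta_i-\Theta_k=c_{ik}$ on overlaps, so their differentials
define a closed $1$-form $\nu$ on $W$. On $S$ we have $c_{ij}=f_i-f_j$
and $\sum_jX\chi_j=0$, hence
$$
   \nu(X)=\lambda(X)+\sum_j(X\chi_j)(\wt f_j-f_j).
$$
By~\eqref{eq:approx} this is positive on $S$, and thus near $S$.
\end{proof}

Let $U$ be the component of $\{|h|\leq\eps\}$ containing $S$. These
compact connected sets decrease to $S$ as $\eps\to0$, and $S$ is open
in $N$ by (A) and Lemma~\ref{lem:box}. So for small $\eps$ the form
$\nu$ is defined on $U$, and $U\cap N=S$. Then $U$ is an invariant
compact manifold with boundary. Each component of $U\setminus S$ is a
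piece $(0,\eps]\times T^2$ of an integrable region, where we use $|h|$
as the first coordinate. We call these components the {\em ends} at
$S$. An end is rigid, rational or irrational if its region is.

\begin{prop}\label{prop:nu}
For small $\eps$ there is a closed $1$-form $\nu_S$ on $U$ with
$\nu_S(X)>0$ such that the following holds.

(a) If some end at $S$ is rational, then none is irrational, and
$\int_\gamma\nu_S=1$ for every simple closed orbit $\gamma$ in a
rational end.

(b) If some end at $S$ is irrational, then either it is the only end,
or $U\cong[-\delta,\delta]\times T^2$ with $|h|=|y|^k$, where $y$ is
the first coordinate. In particular, there are at most two ends.
\end{prop}

\begin{proof}
Add a small closed form to $\nu$ to make its class in $H^1(U;\R)$
rational, keeping $\nu(X)>0$. A positive multiple of the result is
$d\theta$ for a map $\theta:U\to\R/\Z$ with $X\theta>0$. Let
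$\phi:F\to F$ be the time one map of $R:=X/(X\theta)$ on the compact
surface $F:=\theta^{-1}(0)$. Then $U$ is the mapping torus of $\phi$,
and $\phi$ preserves $h$ and the orientation of $F$ given by $i_X\mu$.
We may assume that $F$ is connected. Indeed, if it has $m$ components,
then $\phi$ permutes them cyclically, and we replace $\theta$ by $1/m$
times the $R$-time elapsed since leaving a fixed one of them.

By Lemma~\ref{lem:box}, the invariant set $\Gamma:=S\cap F$ is a star
near each of its points, and all but finitely many of its points are
ordinary. The map $|h|:F\setminus\Gamma\to(0,\eps]$ is a proper
submersion, so $F\setminus\Gamma$ is a finite union of annuli
$(0,\eps]\times S^1$, each accumulating on $\Gamma$. Hence $F$ retracts
onto $F\cap\{|h|\leq\eps'\}$ for every $\eps'\in(0,\eps]$. As the nested
intersection of these compact connected sets, $\Gamma$ is connected.

The simple closed orbits $\gamma$ in a rational end $E$ are all
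homologous. So they have a common $R$-period
$j_E=\int_\gamma d\theta\in\N$, and
\begin{equation}\label{eq:period}
   \phi^{j_E}={\rm id}\quad\text{on the closure of }E\cap F.
\end{equation}

{\bf Case 1: }$\Gamma$ is a point.

Then $F\setminus\Gamma$ is connected, so there is only one end $E$. We
take $\nu_S:=d\theta/j_E$ if $E$ is rational, and $\nu_S:=d\theta$
otherwise.

{\bf Case 2: }$\phi$ has no periodic point on $\Gamma$.

By~\eqref{eq:period} no end is rational, and we take $\nu_S:=d\theta$.
The non-ordinary points of $\Gamma$ form a finite invariant set, so
there are none and $\Gamma$ is a smooth circle. Having no fixed point
there, $\phi$ preserves the orientation of $\Gamma$. Thus $S$ is a
torus, which is two-sided because $M$ is oriented. The function
$y=\pm|h|^{1/k}$, with opposite signs on the two sides, is a smooth
submersion near $S$. After decreasing $\eps$, it gives the product
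structure in (b).

{\bf Case 3: }$\Gamma$ is not a point and contains a periodic point.

Take as vertices the non-ordinary points and the points of one periodic
orbit. Then $\Gamma$ is a finite connected graph with at least one edge,
and $\phi$ permutes its oriented edges. Let $n$ be the order of this
permutation. Since $\phi$ preserves the orientation of $F$, it respects
the cyclic order of the oriented edges leaving each vertex. So if
$\phi^j$ fixes an oriented edge, then it fixes all oriented edges at
both of its endpoints, and by connectedness all oriented edges. In
other words,
\begin{equation}\label{eq:free}
   \phi^j\text{ fixes some oriented edge}\quad\Longrightarrow\quad n\mid j.
\end{equation}
We will show that {\em every rigid end $E$ is rational with $j_E=n$}.
The proposition then holds with $\nu_S:=d\theta/n$.

We first make $\theta$ linear on $E$. Write $\theta=\ell(x)+f(r,x)$ mod
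$1$, where $\ell$ is linear with integer coefficients and $f$ is real
valued. Averaging $X\theta>0$ over a torus gives $\ell(X)>0$. Let
$\xi\in\R^2$ be the vector in the direction of $X$ with $\ell(\xi)=1$.
Since $1+df(\xi)=d\theta(\xi)>0$ and $f$ is periodic in $x$, the map
$x\mapsto x+f(r,x)\xi$ restricts to an increasing diffeomorphism of
each line in $\R^2$ parallel to $\xi$. It therefore defines new
coordinates on $E$, in which $\theta=\ell(x)$ and $R=\xi$. In these
coordinates $\phi$ is the translation by $\xi$, and a component of
$E\cap F$ has the form $A=(0,\eps]\times C$ for a closed straight line
$C\subset T^2$.

The annulus $A$ borders on some open edge $\sigma$ of $\Gamma$. The map
$\psi:=\phi^n$ preserves $\sigma$, its orientation, and hence each of
its sides. So $\psi$ preserves $A$, and it acts on all the circles
$\{r\}\times C$ by one and the same rotation. Let $\rho\geq0$ be the
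distance in $C$ between a point and its image under this rotation.

To see that $\rho=0$, fix $m\in\N$ and choose
$q_1,\dots,q_m\in\sigma$ such that the segments
$[q_i,\psi(q_i)]\subset\sigma$ are pairwise disjoint. If
$\psi|_\sigma={\rm id}$, any distinct points will do. Otherwise take
$q_i=\psi^{2i}(q)$ for a point $q\in\sigma$ which is not fixed, and
whose orbit is therefore strictly monotone. Enlarge these segments to
disjoint open arcs $\sigma_i$ inside a compact arc
$\sigma'\subset\sigma$. Since $\sigma$ consists of ordinary points,
$\sigma'$ has a collar $\sigma'\times[0,\delta)$ on the side of $A$ on
which $|h|=y^k$, where $y\in[0,\delta)$. For small $y>0$ the sets
$\sigma_i\times\{y\}$ are disjoint arcs of the circle
$\{y^k\}\times C$. By continuity, the $i$-th arc contains both
$(q_i,y)$ and $\psi(q_i,y)$, so its length is at least $\rho$. Hence
$m\rho\leq{\rm length}(C)$. As $m$ was arbitrary, $\rho=0$.

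Thus $\phi^n={\rm id}$ on $A$, which shows that $E$ is rational and
$j_E\mid n$. Conversely, $\phi^{j_E}$ fixes $\sigma$ pointwise
by~\eqref{eq:period}, so $n\mid j_E$ by~\eqref{eq:free}.
\end{proof}

\section{Extension over the integrable regions}\label{sec:reg}

Consider an integrable region $V=(a,b)\times T^2$. We identify
$H_1(V;\R)$ with $\R^2$, and $H^1(V;\R)$ with the space of constant
$1$-forms on $T^2$. The next lemma combines what~\cite{CV17} obtains
from its Lemma~3.1 and from two results of~\cite{CV15}.

\begin{lemma}\label{lem:extend}
Let $\nu_-$ and $\nu_+$ be closed $1$-forms with $\nu_\pm(X)>0$,
defined for $r$ near $a$ and near $b$, respectively, and let $\ell_\pm$
be their cohomology classes. If $V$ is rigid, assume that
\begin{equation}\label{eq:match}
   \ell_-(X)=\ell_+(X).
\end{equation}
Then there is a stabilizing $1$-form on $V$ which equals $\nu_-$ for
$r$ near $a$ and $\nu_+$ for $r$ near $b$.
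\end{lemma}

\begin{proof}
Write $\nu_\pm=\ell_\pm+df_\pm$ over short intervals $I_-=(a,a']$ and
$I_+=[b',b)$. Averaging over the tori gives $\ell_\pm(X)>0$ on $I_\pm$.
It is enough to find a smooth path $\ell(r)$ of constant forms with
\begin{equation}\label{eq:path}
   \ell=\ell_\pm\text{ on }I_\pm,\qquad \ell(X)>0,\qquad \ell'(X)=0.
\end{equation}
Indeed, take cutoff functions $\chi_\pm(r)\in[0,1]$ supported in the
interior of $I_\pm$, with $\chi_-=1$ near $a$ and $\chi_+=1$ near $b$,
and set
$$
   \nu:=\ell(r)+d(\chi_-f_-+\chi_+f_+).
$$
Then $i_Xd\nu=-\ell'(X)dr=0$. Since $X\chi_\pm=0$, the function
$\nu(X)$ is a convex combination of $\ell(X)$ and $\nu_\pm(X)$, hence
positive.

If $V$ is rigid, then by~\eqref{eq:match} we can let $\ell$ run along
the segment from $\ell_-$ to $\ell_+$.

If $V$ is not rigid, write $X(r)$ as a positive multiple of
$v=(\cos\alpha(r),\sin\alpha(r))$, and let
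$v^\perp=(-\sin\alpha,\cos\alpha)$. In terms of the components
$P=\ell(v)$ and $Q=\ell(v^\perp)$ of $\ell$, the last two conditions
in~\eqref{eq:path} read
$$
   P>0,\qquad P'=\alpha'Q.
$$
After shrinking $I_\pm$, we find a compact interval $J\subset(a',b')$
on which $\alpha'\neq0$. The functions $P,Q$ are prescribed on $I_\pm$.
Cut off $Q$ to zero just outside $I_\pm$, and continue $P$ from both
sides up to $J$ by integrating $P'=\alpha'Q$. If the cutoff takes place
on short enough intervals, then $P$ stays positive, and it is constant
on either side near $J$. On $J$, interpolate between these two
constants by a positive function $P$ which is locally constant near
$\p J$, and set $Q:=P'/\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Suppose that $X$ is not exceptional.} Near each of the finitely
many components $S$ of $N$ take the form $\nu_S$ from
Proposition~\ref{prop:nu}. By Lemma~\ref{lem:extend}, we obtain a
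stabilizing form on $M$ once we have multiplied the $\nu_S$ by positive
constants so that~\eqref{eq:match} holds on all rigid regions.

On a rational region~\eqref{eq:match} already holds, because both
classes take the value $1$ on a simple closed orbit. Consider the graph
whose edges are the irrational regions and whose vertices are the
adjacent components $S$. By Proposition~\ref{prop:nu}(a) these
components have no rational ends, so we are free to rescale their
forms. By Proposition~\ref{prop:nu}(b) the graph is a disjoint union of
paths and cycles. Along a path we achieve~\eqref{eq:match} by rescaling
the forms one after the other.

It remains to treat a cycle. Each of its vertices has a neighbourhood
$U\cong[-\delta,\delta]\times T^2$ as in Proposition~\ref{prop:nu}(b),
and both ends belong to the cycle. So the union of its vertices and
edges is open and closed, hence all of $M$. The functions $h$ on the
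regions and $y$ on the sets $U$ are submersions whose fibres are the
components of the level sets of $h$. They give the space of these
components the structure of a smooth circle, over which $M$ is a torus
bundle.

The directions of $X$ on the two sides of a vertex $S$ agree in
$H_1(U;\R)$. To see this, write $\mu=dy\wedge\mu_y$ with area forms
$\mu_y$ on the tori $T_y=\{y\}\times T^2$. These area forms are
invariant under the flow. Hence
$$
   [\beta]\mapsto\int_{T_y}\beta(X)\,\mu_y,\qquad[\beta]\in H^1(U;\R),
$$
defines a class in $H_1(U;\R)$, the asymptotic cycle of
Schwartzman~\cite{Sch57}. This class is continuous in $y$, and it is
never zero since it is positive on $[\nu_S]$. For $y\neq0$, evaluation
on constant forms in the coordinates (B) shows that it is a positive
multiple of $X(r)$. So the two directions agree.

If we cut $M$ along a fibre, all regions thus have a common direction
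$\xi\in H_1(T^2;\R)$, and the monodromy maps $\xi$ to $\kappa\xi$ for
some $\kappa>0$. As $X$ is not exceptional, $\kappa=1$. So $\xi$ is a
well-defined class on all fibres, and rescaling each $\nu_S$ to
$[\nu_S](\xi)=1$ gives~\eqref{eq:match} on all regions.
\smallskip

{\em Suppose that $X$ is exceptional}, and that $\nu$ is a stabilizing
form. Cut $M$ along a fibre to obtain $[0,1]\times T^2$. Since $X$ is
tangent to the fibres and $i_Xd\nu=0$, the restriction of $\nu$ to
$\{s\}\times T^2$ is closed. Let $c(s)$ be the value of its class on
$\xi$. In the coordinates (B) on an integrable region, $X$ is a
positive multiple of $\xi$, so $d\nu(\p_r,\xi)=0$ and
$$
   c=\int_{T^2}\nu(\xi)\,dx>0,\qquad
   \frac{dc}{dr}=\int_{T^2}\xi\bigl(\nu(\p_r)\bigr)\,dx=0.
$$
Since $c$ is continuous and $N$ consists of finitely many fibres, $c$
is a positive constant. But the monodromy gives
$c(1)=\kappa^{\pm1}c(0)$ with $\kappa\neq1$, a contradiction.
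\end{proof}

\section{Construction of a real analytic counterexample}
\label{sec:counterex}

\begin{proof}[Proof of Proposition~\ref{prop:counterex}]
Write the eigenvalues of
$L=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ as
$e^{\pm2\pi\tau}$ with $\tau>0$. Choose linear coordinates $(x,y)$ on
$\R^2$ in which $L(x,y)=(e^{2\pi\tau}x,e^{-2\pi\tau}y)$. The forms
$dx,dy$ and the vector field $\p_x$ descend to $T^2$. Let $M$ be the
quotient of $T^2\times\R$ by the map $\Psi(w,z)=(Lw,z+2\pi)$, and set
$$
   u(z):=\tau(z-4\sin z),\qquad s(z):=\sqrt{2+\cos z}.
$$
Since $u(z+2\pi)=u(z)+2\pi\tau$, the coframe $e^{-u}dx$, $e^udy$, $dz$
is invariant under $\Psi$. Therefore
$$
   g:=e^{-2u}dx^2+e^{2u}dy^2+dz^2,\qquad
   \mu:=dx\wedge dy\wedge dz,\qquad X:=s\,e^u\p_x
$$
descend to real analytic objects on $M$. Here $\mu$ is the volume form
of $g$, and $X$ has no zeroes and preserves $\mu$. For
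$\lambda=i_Xg=s\,e^{-u}dx$ we compute
$$
   i_Xd\lambda=(s^2u'-ss')\,dz,
$$
$$
   s^2u'=\tau(2+\cos z)(1-4\cos z)=-\tau(7\cos z+2\cos2z).
$$
So~\eqref{eq3} holds with
$$
   h=p+\frac{s^2}{2},\qquad p=\tau(7\sin z+\sin2z).
$$
The function $h$ is a nonconstant trigonometric polynomial in $z$. It
is thus real analytic on $M$, and the components of its level sets are
the fibres of $z:M\to\R/2\pi\Z$. On each fibre the flow is linear in
the direction $\p_x$, which is an eigenvector of $L$ with eigenvalue
$e^{2\pi\tau}\neq1$. Hence $X$ is exceptional.
\end{proof}

In this example the absence of a stabilizing form $\nu$ can be checked
by hand. Lift $\nu$ to $T^2\times\R$ and let $c(z)>0$ be the integral of
$\nu(\p_x)\,dx\,dy$ over $T^2\times\{z\}$. The equation $i_Xd\nu=0$
gives $\p_z\bigl(\nu(\p_x)\bigr)=\p_x\bigl(\nu(\p_z)\bigr)$, so $c$ is
constant. On the other hand, $\Psi^*\nu=\nu$ gives
$c(z)=e^{2\pi\tau}c(z+2\pi)$.

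\end{document}
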